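\documentclass[twocolumn,aps,eqsecnum,showkeys,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Real}{\mathrm{Re}}
\newcommand{\Imag}{\mathrm{Im}}
\newcommand{\no}[1]{\langle{:}\,#1\,{:}\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Intensity-field correlations certify nonclassical single-molecule Raman light at any coupling, drive and temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the stationary light of the optomechanical model of surface-enhanced Raman scattering is nonclassical for every nonzero coupling and drive, at every detuning and temperature. No linearization or weak-drive expansion is used. One combination of intensity and field, fixed by the photon balance of the cavity, has exactly zero normally ordered variance and is nevertheless correlated with the out-of-phase quadrature. A Cauchy-Schwarz inequality is therefore violated, at any detection frequency and resolution. The proof extends to anharmonic and polyatomic molecules. For slow detectors, an exact sum rule gives the size of the correlation in terms of the static nonlinear response of the cavity. The violation persists in regimes where the measured modes show no quadrature squeezing.
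\end{abstract}

\keywords{Raman scattering, SERS, conditional homodyne detection, nonclassical light, molecular optomechanics}
\maketitle

\section{Introduction}\label{sec:1}

Off-resonant surface-enhanced Raman scattering (SERS) from a single molecule can be described as an optomechanical process. The vibration shifts the frequency of a plasmon, and the plasmons exert a force on the vibration \cite{roelli,schmidt16}. A classically vibrating molecule also produces Raman sidebands, however. It is thus natural to ask for which parameters the scattered light has no classical description.

De los Santos-S\'anchez \cite{santos} approached this question through conditional homodyne detection (CHD) \cite{carmichael,foster}, which correlates a photon count with a field quadrature. Solving the master equation numerically for selected room-temperature parameters, that work found time-asymmetric correlations that violate two inequalities used in CHD. It left the role of molecular anharmonicity open.

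Other results cover particular regimes. The linearized theory predicts ponderomotive squeezing \cite{fabre,mancini} and an amplitude-phase correlation from which thermal noise can be removed \cite{borkje}. This correlation has been observed at room temperature \cite{purdy,sudhir}. Beyond linearization, the cavity mixes thermal fluctuations into the otherwise quiet quadrature \cite{fedorov}, and special detection schemes are needed to suppress the resulting noise \cite{huang}. For the nonlinear model, antibunching is known at weak drive and strong single-photon coupling \cite{rabl}. Counting statistics \cite{kronwald} and frequency-resolved Cauchy-Schwarz violations \cite{schmidt21} have been computed numerically, most recently for nearly resonant SERS, together with correlations of anharmonic vibrations \cite{martinez}. To our knowledge, it has not been determined whether the light of the nonlinear model becomes classical at some temperature, drive or detuning.

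Here we show that it never does, and that intensity-field correlations always reveal this. The test is a Cauchy-Schwarz inequality of the kind developed by Vogel and coworkers \cite{vogel91,vogel08,kuhn}. The idea of correlating a quiet variable with the phase comes from linearized optomechanics \cite{borkje,purdy}. What we add is a variable that is exactly quiet in the nonlinear quantum theory, and a proof that its correlation with the phase cannot vanish identically. The result includes the bistable and self-oscillating regimes.

Section \ref{sec:2} reviews the model, and Sec.~\ref{sec:3} sets out the measured correlations and their classical bound. Section \ref{sec:4} contains the main result, a sum rule for slow detectors, a comparison with squeezing, and the extensions to anharmonic molecules and filtered light. Section \ref{sec:5} concludes.

\section{Quantum-mechanical model of SERS: A brief review}\label{sec:2}

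Let $a$ annihilate a plasmon, and put $n=a^\dagger a$ and $\hbar=1$. In the frame of the laser, the density operator obeys $\dot\sigma=\cL\sigma$, with
\begin{align}
\cL\sigma&=-i[H,\sigma]+\kappa\cD_a\sigma+\cL_m\sigma,\label{eq:me}\\
H&=(\Delta-V)\,n+i\Omega(a^\dagger-a).
\end{align}
Here $\cD_O\sigma=O\sigma O^\dagger-\frac12\{O^\dagger O,\sigma\}$, $\Delta$ is the detuning, $\Omega>0$ the drive and $\kappa>0$ the total plasmon loss rate. The Hermitian operator $V$ and the generator $\cL_m$ act on the molecule alone. The \emph{harmonic model} of Refs.~\cite{schmidt16,santos} has $V=gx$ with $x=b+b^\dagger$, and
\begin{equation}
\cL_m=-i\omega_m[b^\dagger b,\cdot\,]+\gamma(n_{\rm th}+1)\cD_b+\gamma n_{\rm th}\cD_{b^\dagger},
\end{equation}
where $\omega_m,\gamma>0$ and $n_{\rm th}\ge0$ is the thermal occupation.

The main result depends on the molecule only through
\begin{equation}
Q=i[\cL_m^\dagger V,V],\label{eq:Q}
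\end{equation}
where the dagger denotes the Heisenberg-picture generator. In the harmonic model $\cL_m^\dagger x=-i\omega_m(b-b^\dagger)-\gamma x/2$, so that
\begin{equation}
Q=2g^2\omega_m
\end{equation}
at every temperature.

Throughout, $\rho$ is a stationary state. We call the model \emph{regular} if such a state exists and the correlations calculated from it by the quantum regression formula are smooth in the positive delays and bounded, together with their derivatives. Uniqueness of $\rho$ is not required. As is customary, moment equations are applied to states with finite moments.

The harmonic model is regular for all parameters. To see this, let $m_k=\langle a^{\dagger k}a^k\rangle$. The coupling drops out of its equation of motion:
\begin{align}
\dot m_k&=-k\kappa m_k+2k\Omega\,\Real\langle a^{\dagger k-1}a^k\rangle\label{eq:mk}\\
&\le-k\kappa m_k+2k\Omega\sqrt{m_km_{k-1}}.\nonumber
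\end{align}
By induction each $m_k$ stays bounded, and
\begin{equation}
\limsup_{t\to\infty}m_k\le r^{2k},\qquad r=2\Omega/\kappa.\label{eq:mbound}
\end{equation}
Similarly, $p_k=\langle b^{\dagger k}b^k\rangle$ obeys
\begin{align}
\dot p_k\le{}&-k\gamma p_k+k^2\gamma n_{\rm th}p_{k-1}\nonumber\\
&+2k|g|\sqrt{p_k\,\langle n^2b^{\dagger k-1}b^{k-1}\rangle}.\label{eq:pk}
\end{align}
H\"older's inequality for the commuting operators $n$ and $b^\dagger b$ bounds the last term by a constant times $(1+p_k)^{1-1/(2k)}$. Each $p_k$ therefore stays bounded too. Time averages of an evolving state then have a limit point, which is stationary and has finite moments. Finally, for polynomials $P$ and $P'$ in the mode operators, $P\rho P'$ is a linear combination of four positive operators with finite moments. The same bounds thus apply to correlation functions. They also apply to the derivatives, because $\cL^\dagger$ maps polynomials to polynomials.

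\section{Conditional homodyne detection and its classical bound}\label{sec:3}

Photodetectors measure correlations in time and normal order, which we denote by colons. The intensity $N=a^\dagger a$ and the quadratures $X=(a+a^\dagger)/2$ and $Y=(a-a^\dagger)/2i$ are represented by the commuting superoperators
\begin{gather}
\cN\sigma=a\sigma a^\dagger,\nonumber\\
\mathcal X\sigma=\frac{a\sigma+\sigma a^\dagger}{2},\qquad
\mathcal Y\sigma=\frac{a\sigma-\sigma a^\dagger}{2i}.
\end{gather}
For linear combinations $Z_1,Z_2$ of these variables, let $G_{Z_1Z_2}(\tau)=\no{\delta Z_1(0)\,\delta Z_2(\tau)}$, with $\delta Z=Z-\langle Z\rangle$. For $\tau\ge0$,
\begin{equation}
G_{Z_1Z_2}(\tau)=\Tr[\cZ_2e^{\cL\tau}\cZ_1\rho]-\langle Z_1\rangle\langle Z_2\rangle,\label{eq:G}
\end{equation}
and $G_{Z_1Z_2}(-\tau)=G_{Z_2Z_1}(\tau)$. These functions are continuous at $\tau=0$ because the superoperators commute. With $a_\phi=X\cos\phi+Y\sin\phi$, CHD measures \cite{carmichael}
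\begin{equation}
h_\phi(\tau)=1+\frac{G_{Na_\phi}(\tau)}{\langle N\rangle\langle a_\phi\rangle}.
\end{equation}

The light is \emph{classical} if its ordered correlations are the moments of a complex random process $\alpha(t)$. Reference \cite{santos} tests this with the bounds $0\le h_\phi(\tau)-1\le1$ and $|h_\phi(\tau)-1|\le|h_\phi(0)-1|\le1$. These bounds require additional assumptions, and a classical Raman sideband can violate both. For $\alpha(t)=1+\epsilon e^{-i(\omega t+\vartheta)}$ with a uniformly random phase $\vartheta$,
\begin{equation}
h_\phi(\tau)-1=\frac{\epsilon^2\cos(\omega\tau+\phi)}{(1+\epsilon^2)\cos\phi}.
\end{equation}
When $0<\phi<\pi/2$, this function is asymmetric, takes negative values and exceeds its value at $\tau=0$. We therefore use a bound that holds for all classical light.

A \emph{window} is a continuously differentiable complex function $f$ on the real line such that $f$ and $f'$ decay at least exponentially. It describes the detector response and any filtering of the photocurrent. Write $Z[f]=\int f(t)\,\delta Z(t)\,dt$ and define
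\begin{equation}
K=\kappa N-2\Omega X,\qquad B[f]=K[f]-N[f'].\label{eq:B}
\end{equation}
Thus $B[f]$ is the windowed \emph{photon balance} $\dot N+\kappa N-2\Omega X$. It does not involve the molecule or the detuning. For classical light $B[f]$ and $Y[u]$ are ordinary random variables, so for all windows $f$ and $u$
\begin{equation}
\big|\no{B[f]^*Y[u]}\big|^2\le\no{|B[f]|^2}\,\no{|Y[u]|^2}.\label{eq:CS}
\end{equation}

Every term is a two-channel correlation. The functions $G_{NX}$ and $G_{NY}$ come from CHD, $G_{NN}$ from photon coincidences, and the rest from homodyne currents. Losses only rescale these functions. Inequality (\ref{eq:CS}) holds classically whatever constants are inserted in $K$, so an experimental violation would not rely on the model.

\section{Results and discussion}\label{sec:4}

\subsection{Color-blind intensity-field correlations}\label{sec:4a}

The correlation of the photon balance with a variable $Z$ measured at a delay $\tau\ne0$ is
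\begin{equation}
w_Z(\tau)=G_{KZ}(\tau)-\frac{d}{d\tau}G_{NZ}(\tau).\label{eq:w}
\end{equation}

\medskip
\noindent\textbf{Result 1.} \emph{Consider a regular model in which $Q$ is a nonzero number. This includes the harmonic model with any $g\ne0$ and any $\Omega$, $\Delta$, $\kappa$, $\omega_m$, $\gamma$ and $n_{\rm th}$ in the ranges of Sec.~\ref{sec:2}.}

\emph{(i) For every window $f$,}
\begin{equation}
\no{|B[f]|^2}=0.\label{eq:null}
\end{equation}

\emph{(ii) The function $w_Y$ vanishes for $\tau<0$. As $\tau\to0^+$,}
\begin{equation}
w_Y(\tau)=\frac{\kappa Q}{4\Omega}\,\langle a^{\dagger2}a^2\rangle\,\tau^2+O(\tau^3),\label{eq:short}
\end{equation}
\emph{and $\langle a^{\dagger2}a^2\rangle>0$.}

\emph{(iii) For every nonzero window $f$, inequality (\ref{eq:CS}) with $u(t)=f(t-t_d)$ is violated on a nonempty open set of delays $t_d$. For a Gaussian window of any duration and carrier frequency, it is violated at all delays except isolated ones.}
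\medskip

\emph{A commutator identity.} We have $[a,H]=(\Delta-V)a+i\Omega$ and $[H,a^\dagger]=(\Delta-V)a^\dagger-i\Omega$. The Hamiltonian part of $(\cN\cL-\cL\cN)\sigma$ is therefore
\begin{multline}
-i[a,H]\sigma a^\dagger+ia\sigma[H,a^\dagger]\\
=i[V,a\sigma a^\dagger]+\Omega(a\sigma+\sigma a^\dagger).
\end{multline}
The cavity loss contributes $-\kappa\cN\sigma$, and $\cL_m$ commutes with $\cN$. With $\cK=\kappa\cN-2\Omega\mathcal X$, this gives
\begin{equation}
(\cN\cL-\cL\cN+\cK)\sigma=i[V,a\sigma a^\dagger].\label{eq:key}
\end{equation}
Taking the trace for arbitrary $\sigma$, and separately setting $\sigma=\rho$, we obtain
\begin{gather}
\Tr[(\cN\cL+\cK)\sigma]=0,\label{eq:late}\\
(\cK-\cL\cN)\rho=\rho_B\equiv i[V,a\rho a^\dagger].\label{eq:early}
\end{gather}
In particular $\langle K\rangle=0$.

For $\tau<0$, Eqs.~(\ref{eq:G}) and (\ref{eq:w}) give $w_Z=\Tr[(\cN\cL+\cK)e^{\cL|\tau|}\cZ\rho]$. For $\tau>0$ they give $w_Z=\Tr[\cZ e^{\cL\tau}(\cK-\cL\cN)\rho]$. Hence
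\begin{equation}
w_Z(\tau)=\begin{cases}0,&\tau<0,\\ \Tr[\cZ e^{\cL\tau}\rho_B],&\tau>0.\end{cases}\label{eq:causal}
\end{equation}
The operator $\rho_B$ is the first-order change of $a\rho a^\dagger$ under the kick $e^{i\epsilon V}$. The balance thus isolates the effect of the force exerted by the detected photon.

\emph{Proof of (i).} Since $G_{NZ}$ is continuous, integration by parts produces no contact term, and
\begin{equation}
\no{B[f]^*Z[u]}=\iint f^*(t)\,u(t')\,w_Z(t'-t)\,dt\,dt'.\label{eq:smear}
\end{equation}
The function $w_N$ is also continuous, because $w_N(0^+)=\Tr[n\rho_B]=0$ follows from $[n,V]=0$. Apply Eq.~(\ref{eq:smear}) to $K[f]$ and $N[f']$, and integrate by parts in $t'$:
\begin{equation}
\no{|B[f]|^2}=\iint f^*(t)f(t')\,(w_K+w_N')(t'-t)\,dt\,dt'.
\end{equation}
The kernel vanishes at negative argument by Eq.~(\ref{eq:causal}). At positive argument it equals $\Tr[(\cK+\cN\cL)e^{\cL\tau}\rho_B]$, which vanishes by Eq.~(\ref{eq:late}).

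\emph{Proof of (ii).} Put $\lambda=\kappa/2+i\Delta$. Then
\begin{align}
\cL^\dagger a&=(iV-\lambda)a+\Omega,\\
\cL^{\dagger2}a&=(iV-\lambda)\cL^\dagger a+i(\cL_m^\dagger V)a.
\end{align}
Both $a$ and $\cL^\dagger a$ commute with $V$, whereas $[\cL^{\dagger2}a,V]=Qa$. Using $\Tr(A[V,\sigma])=\Tr([A,V]\sigma)$, we find
\begin{equation}
\Tr\big[a\,e^{\cL\tau}\,i[V,\sigma]\big]=\frac{i\tau^2}{2}\Tr[Qa\sigma]+O(\tau^3).\label{eq:taylor}
\end{equation}
Take $\sigma=a\rho a^\dagger$. As $\rho_B$ is Hermitian, $w_Y$ is the imaginary part of this expression:
\begin{equation}
w_Y(\tau)=\tfrac12Q\,\Real\langle a^\dagger a^2\rangle\,\tau^2+O(\tau^3).
\end{equation}
The stationary form of Eq.~(\ref{eq:mk}) with $k=2$ fixes the sign of the coefficient, since it reads
\begin{equation}
\Real\langle a^\dagger a^2\rangle=\frac{\kappa}{2\Omega}\langle a^{\dagger2}a^2\rangle.
\end{equation}
This proves Eq.~(\ref{eq:short}).

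Suppose now that $\langle a^{\dagger2}a^2\rangle=0$, so that $a^2\rho=0$. Stationarity of $\langle a^\dagger a^2\rangle$ requires
\begin{equation}
\langle a^\dagger(iV-\lambda-\kappa)a^2\rangle+\Omega\langle a^2\rangle+2\Omega\langle n\rangle=0.
\end{equation}
Hence $\langle n\rangle=0$ and $a\rho=0$. But then $\langle\cL^\dagger a\rangle=\Omega\ne0$, which contradicts stationarity.

\emph{Proof of (iii).} By (i), the right-hand side of inequality (\ref{eq:CS}) is zero. By Eq.~(\ref{eq:smear}), the left-hand side is $|C(t_d)|^2$, where
\begin{equation}
C(t_d)=\int_0^\infty w_Y(\tau)\,k(t_d-\tau)\,d\tau
\end{equation}
and $k(s)=\int f^*(t)f(t-s)\,dt$. The function $w_Y$ is bounded and causal, and $k$ decays exponentially. Their two-sided Laplace transforms are therefore analytic in a common strip $0<\Real\,z<\epsilon$, and their product is the transform of $C$. Neither factor vanishes identically, by (ii) and because $k(0)>0$. A product of two such analytic functions cannot vanish identically, so the continuous function $C$ is nonzero on an open set. For a Gaussian window $k$ is Gaussian, so $C$ is entire and its zeros are isolated. This completes the proof.

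\medskip
The combination $K$ is related to the single-detector homodyne scheme of Ref.~\cite{huang}, which cancels nonlinear thermal noise in the fast-cavity limit. Equation (\ref{eq:null}) shows that, once $\dot N$ is included, the cancellation is exact in the quantum theory at all frequencies.

Equation (\ref{eq:late}) also gives an exact link between CHD and the normalized intensity correlation $g^{(2)}$. Set $\sigma=e^{\cL\tau}\cN\rho$ and use $\kappa\langle N\rangle=2\Omega\langle X\rangle$ to obtain
\begin{equation}
h_0(\tau)=g^{(2)}(\tau)+\frac1\kappa\frac{dg^{(2)}(\tau)}{d\tau},\qquad\tau>0.
\end{equation}
At positive delay, the in-phase CHD signal thus contains no information beyond photon coincidences.

\subsection{A sum rule for slow detectors}\label{sec:4b}

Plasmons and molecular vibrations are much faster than photodetectors. The quantity of most practical interest is then the area under the correlation function.

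Add a coherent offset in the counting arm, so that it detects $I=(a^\dagger-\Omega/\kappa)(a-\Omega/\kappa)$. Then $\kappa I=K+F$, with mean flux $F=\Omega^2/\kappa$. Let $h^I_\phi$ and $g^{(2)}_I$ be the CHD and intensity correlations with $N$ replaced by $I$.

\medskip
\noindent\textbf{Result 2.} \emph{Suppose that the model is regular, that its stationary state is unique, and that correlations and linear responses decay integrably, so that an integrated response equals the corresponding static derivative. Then, for any molecule and any $\phi$ with $\langle a_\phi\rangle\ne0$,}
\begin{align}
F\int_{-\infty}^{\infty}[g^{(2)}_I(\tau)-1]\,d\tau&=0,\label{eq:sum0}\\
F\int_{-\infty}^{\infty}[h^I_\phi(\tau)-1]\,d\tau&=\frac12\left(\frac{\partial\ln|\langle a_\phi\rangle|}{\partial\ln\Omega}-1\right).\label{eq:sum1}
\end{align}
\medskip

To prove this, write the drive term of $\cL$ as $\Omega\cP$, with $\cP\sigma=[a^\dagger-a,\sigma]$. Direct evaluation gives $[\cD_a,\cP]=-\cP/2$. The commutator of $\cD_a$ with the coupling term $i[nV,\cdot\,]$ is $i[V,\cN\,\cdot\,]$, and $\cD_a$ commutes with the rest of $\cL$. Applying $[\cD_a,\cL]$ to $\rho$ therefore yields
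\begin{equation}
\rho_B=\tfrac12\Omega\,\cP\rho-\cL\cD_a\rho.
\end{equation}
By Eq.~(\ref{eq:causal}), for $\tau>0$,
\begin{equation}
w_Z(\tau)=\tfrac12\Omega\,R^\Omega_Z(\tau)-\frac{d}{d\tau}R^\kappa_Z(\tau).\label{eq:fr}
\end{equation}
Here $R^\Omega_Z=\Tr[\cZ e^{\cL\tau}\cP\rho]$ and $R^\kappa_Z=\Tr[\cZ e^{\cL\tau}\cD_a\rho]$ are the linear responses of $\langle Z\rangle$ to impulses in the drive and in the loss. This fluctuation-response relation holds arbitrarily far from equilibrium and requires only regularity.

Now take $Z=a_\phi$ and integrate. We have $\int_0^\infty R^\Omega_Z\,d\tau=\partial_\Omega\langle a_\phi\rangle$ and $R^\kappa_Z(0)=-\langle a_\phi\rangle/2$. The derivative in Eq.~(\ref{eq:w}) integrates to zero, so
\begin{equation}
\int_{-\infty}^\infty G_{Ka_\phi}\,d\tau=\tfrac12(\Omega\,\partial_\Omega-1)\langle a_\phi\rangle.\label{eq:area}
\end{equation}
This is Eq.~(\ref{eq:sum1}). In the same way, $\int G_{KK}=\int w_K=-\int w_N'=0$, which is Eq.~(\ref{eq:sum0}).

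Equation (\ref{eq:sum0}) is the known fact that a number-conserving cavity leaves the zero-frequency intensity noise at the shot-noise level \cite{reynaud}. For classical light, it would force the area in Eq.~(\ref{eq:sum1}) to vanish, by the Cauchy-Schwarz inequality. Every nonzero value of that area is therefore a violation, and Eq.~(\ref{eq:sum1}) gives its size. For $\phi=0$ the right-hand side equals $\partial\ln\langle n\rangle/\partial\ln\Omega^2-1$, which measures how far the emitted power is from being proportional to the laser power.

To connect with the linearized theory, expand Eq.~(\ref{eq:causal}) for the harmonic model to second order in $g$. Under the uncoupled evolution, the molecular trace of $\rho_B$ vanishes. The leading term thus has one coupling inserted in $e^{\cL\tau}$. With $\alpha_0=\Omega/\lambda$ and $w_a=w_X+iw_Y$, it is
\begin{equation}
w_a(\tau)\simeq ig^2|\alpha_0|^2\alpha_0\int_0^\tau\chi(s)\,e^{-\lambda(\tau-s)}ds,\label{eq:lin}
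\end{equation}
where $\chi(s)=i\langle[x(s),x(0)]\rangle=2e^{-\gamma s/2}\sin\omega_ms$. This is the temperature-independent back-action correlation of Refs.~\cite{borkje,purdy}.

For a leading-order estimate, take the parameters of Ref.~\cite{santos}: $\Delta=0$, $g=5$ meV, $\omega_m=0.1$ eV, $\gamma=1$ meV, $\kappa=0.25$ eV and $\Omega=0.15$ eV. Then $\int w_Y\,d\tau\simeq4g^2\alpha_0^3/(\kappa\omega_m)\approx7\times10^{-3}$. Let $\eta_1$ and $\eta_2$ be the overall efficiencies of the two arms. The long-time photon count and homodyne charge have a correlation coefficient of about $2\sqrt{\eta_1\eta_2}\,(\kappa/\Omega)\int w_Y\,d\tau\approx0.02\sqrt{\eta_1\eta_2}$.

\subsection{Quadrature variances}\label{sec:4c}

In the linearized theory $\delta N$ is itself a quadrature, and a violation of inequality (\ref{eq:CS}) amounts to squeezing. In the full model the two differ.

\medskip
\noindent\textbf{Result 3.} \emph{In the harmonic model, let $\Delta=0$ and fix $\kappa$, $\Omega$, $\omega_m$, $\gamma$ and $\xi_0^2=2g^2n_{\rm th}>0$. Let $E$ be any finite-dimensional space of windows. For all sufficiently small $g\ne0$,}
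\begin{equation}
\no{\big|X[f]+Y[u(\cdot-t_d)]\big|^2}>0\label{eq:nosq}
\end{equation}
\emph{for every delay $t_d$ and all $f,u\in E$ that are not both zero.}
\medskip

For these parameters no quadrature of any mode in $E$ is squeezed, although by Result 1 every nonzero window in $E$ gives a violation of inequality (\ref{eq:CS}).

For the proof, note that the term $\gamma n_{\rm th}(\cD_b+\cD_{b^\dagger})$ in $\cL_m$ is the average effect of a classical white-noise force. Displace $b$ by its classical response to that force. The model becomes an average of zero-temperature models with $V=gx+\xi(t)$, where $\xi$ is a centered Gaussian process with covariance $\xi_0^2e^{-\gamma|\tau|/2}\cos\omega_m\tau$. We start the evolution in $\rho$ and send the initial time to $-\infty$. For each path of $\xi$, define
\begin{equation}
\alpha(t)=\Omega\int_0^\infty e^{-\kappa s/2+i\theta(t,s)}ds,\quad\theta(t,s)=\int_{t-s}^t\xi\,dt'.
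\end{equation}
This solves $\dot\alpha=(i\xi-\kappa/2)\alpha+\Omega$ and satisfies $|\alpha|\le r$.

For $d=a-\alpha(t)$, the master equation at fixed $\xi$ gives
\begin{align}
\partial_t\langle d^\dagger d\rangle&=-\kappa\langle d^\dagger d\rangle+ig\big(\alpha\langle d^\dagger x\rangle-\alpha^*\langle xd\rangle\big)\nonumber\\
&\le-\kappa\langle d^\dagger d\rangle+2|g|r\sqrt{\langle d^\dagger d\rangle\langle x^2\rangle}.
\end{align}
Equations (\ref{eq:mbound}) and (\ref{eq:pk}) hold for each path with $n_{\rm th}=0$. They give
\begin{equation}
\langle x^2\rangle\le2+4p_1\le2+16(g/\gamma)^2(r^4+r^2).
\end{equation}
Thus $\langle d^\dagger d\rangle=O(g^2)$, uniformly in $\xi$ and $t$. The operator Cauchy-Schwarz inequality then shows that $\langle d(t)\rangle$, $\langle d^\dagger(t')d(t)\rangle$ and $\langle d(t')d(t)\rangle$ are all $O(g)$. After averaging over $\xi$, the ordered covariances of $X$ and $Y$ differ from the covariances of $\Real\,\alpha$ and $\Imag\,\alpha$ by at most $c_0|g|$, with $c_0$ independent of $\tau$.

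It remains to show that the classical variances are strictly positive. The symmetry $\xi\to-\xi$ makes $\Real\,\alpha$ and $\Imag\,\alpha$ uncorrelated at all delays. Put $W(s)=\Omega\exp[-\kappa s/2-\frac12\mathrm{Var}\,\theta(0,s)]$ and $c=\mathrm{Cov}[\theta(0,s),\theta(\tau,s')]$. Gaussian averaging gives the two autocovariances as
\begin{align}
G_R(\tau)&=\iint W(s)W(s')(\cosh c-1)\,ds\,ds',\\
G_J(\tau)&=\iint W(s)W(s')\sinh c\;ds\,ds',
\end{align}
for the real and imaginary parts respectively. The first integrand is nonnegative and not identically zero, so $G_R(0)>0$. At $\tau=0$ every power of $c$ is a positive semidefinite kernel, so $G_J(0)\ge\mathrm{Var}\int W(s)\theta(0,s)\,ds$. This variance is positive because the spectral density of $\xi$ is positive everywhere.

Both autocovariances tend to zero as $|\tau|\to\infty$, by dominated convergence. Their spectral measures are therefore nonzero and have no atoms. The Fourier transform of a nonzero window is analytic and has only isolated zeros, so both windowed variances are positive. Since $E$ is finite dimensional, they are at least $\mu\|f\|_1^2$ for some $\mu>0$ independent of $g$. The left-hand side of Eq.~(\ref{eq:nosq}) is then at least
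\begin{equation}
\mu\big(\|f\|_1^2+\|u\|_1^2\big)-c_0|g|\big(\|f\|_1+\|u\|_1\big)^2,
\end{equation}
which is positive for $|g|<\mu/(2c_0)$.

\subsection{Anharmonic molecules and frequency-filtered light}\label{sec:4d}

Consider a molecule with Hamiltonian $\sum_jp_j^2/2M_j+U(q)$ and a coupling $V(q)$ proportional to its polarizability. Assume that the damping maps functions of the coordinates $q$ to functions of $q$, as it does for jump operators linear in $q$ and $p$. Only the kinetic energy then contributes to Eq.~(\ref{eq:Q}), and
\begin{equation}
Q=\sum_j\frac{1}{M_j}\left(\frac{\partial V}{\partial q_j}\right)^2.
\end{equation}
For a linear polarizability, $Q$ is a positive number that does not depend on $U$. Result 1 therefore holds for any number of modes and any anharmonic potential, including a Morse potential, provided that the model is regular. Regularity is an assumption here, and it excludes dissociation.

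For a nonlinear polarizability $Q$ is an operator, and a correlation with one more field factor gives the same conclusion.

\medskip
\noindent\textbf{Result 4.} \emph{The light of a regular model is nonclassical whenever $Q$ is a positive operator with trivial kernel. For the molecules above, this covers every nonconstant analytic $V(q)$.}
\medskip

The proofs of Eqs.~(\ref{eq:null}) and (\ref{eq:taylor}), and of $a^2\rho\ne0$, did not use the form of $Q$. If the light were classical, Eq.~(\ref{eq:null}) would make $B[f]$ vanish almost surely. Its correlation with $a^\dagger(0)a(\tau)$ would then vanish as well. For $f$ supported in $t<0$ and $\tau\ge0$, Eq.~(\ref{eq:early}) gives this correlation as
\begin{equation}
\int f(t)\,\Tr\big\{a\,e^{\cL\tau}\big[(e^{\cL|t|}\rho_B)\,a^\dagger\big]\big\}\,dt.
\end{equation}
Concentrating $f$ at $t=0^-$, we would obtain $\Tr[a\,e^{\cL\tau}(\rho_Ba^\dagger)]=0$ for all $\tau\ge0$. However, Eq.~(\ref{eq:taylor}) with $\sigma=a\rho a^{\dagger2}$ shows that the second derivative of this function at zero is $i\,\Tr[Q\,a^2\rho a^{\dagger2}]\ne0$. This is a contradiction.

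Nonclassicality also survives the usual optical processing of a Raman signal. Subtracting the coherent Rayleigh amplitude only shifts $\alpha(t)$ by a constant, so the inelastic light alone is nonclassical. Next, consider a Lorentzian filter of center $\nu$ and width $\Gamma>0$. Its output is
\begin{equation}
A(t)=\int_{-\infty}^te^{-\Lambda(t-t')}a(t')\,dt',\qquad\Lambda=\Gamma/2+i\nu.
\end{equation}
Suppose that the ordered correlations of $A$ were the moments of a random process. Convolve that process with $\varphi_\epsilon'+\Lambda\varphi_\epsilon$, where $\varphi_\epsilon$ is a smooth approximation to the delta function. Since $a=\dot A+\Lambda A$, the result is a classical process whose moments are the ordered correlations of $a$ smoothed by $\varphi_\epsilon$. These correlations are bounded and continuous, so inequality (\ref{eq:CS}) would follow for $a$ as $\epsilon\to0$.

Under the hypotheses of Result 1, the light behind a Lorentzian filter of any width, centered on the Stokes line or elsewhere, is therefore nonclassical. This statement concerns its multitime statistics and uses the tails of the filter. It does not apply to an ideal band-pass filter, and it does not address the sensor method used for filtered CHD in Ref.~\cite{santos}.

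\section{Concluding remarks}\label{sec:5}

Numerical signatures of nonclassical SERS light were reported in Ref.~\cite{santos} for selected parameters. We have proved nonclassicality on the whole parameter space of that model, using an inequality obeyed by every classical field. The main points are the following.
\begin{itemize}
\item The photon balance has zero ordered variance and a nonzero correlation with the out-of-phase quadrature. There is no threshold in temperature, coupling, drive or detector bandwidth.
\item The result holds for regular anharmonic models, because the molecule enters through a commutator that is independent of the potential.
\item The area under the offset CHD signal is fixed by the dependence of the mean field on the drive, Eq.~(\ref{eq:sum1}).
\item For a hot molecule, intensity-field correlations can certify nonclassicality in modes that are not squeezed.
\end{itemize}

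The derivation assumes an ideal laser, an optical bath in the vacuum state, and a coupling that conserves the plasmon number. The last assumption excludes resonant SERS \cite{martinez}. We have not given a lower bound on the violation that is uniform in the parameters, and it may be very small at high temperature. The measurement time needed in the presence of laser intensity noise remains to be determined.

\end{document}
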